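\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbf{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{The Icosians and the Largest Minimum Determinant of a Diamond Space-Time Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hollanti, Lahtonen and Lu constructed a rate-one space-time lattice for four transmit antennas that is isometric to the diamond lattice $E_8$ and has minimum determinant $64$. We show that the best possible value, in the same normalization, is $4096/25=163.84$ among all copies of $E_8$ in $M_4(\C)$ that spread their energy evenly over antennas and time. No algebraic structure is assumed. The value is attained by the icosian ring, and essentially by nothing else. The energy condition holds for every lattice of locally maximal density, and it can be dropped for lattices built from Alamouti blocks. We also prove that the icosian lattice is locally densest among all lattices of rank eight in $M_4(\C)$, whatever their shape. Finally, we determine the least sensitivity of a rate-one lattice for every number of antennas. For four antennas the icosian lattice attains it.
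\end{abstract}

\section{Introduction and background}

A lattice code for $n$ transmit antennas, delay $n$ and one receive antenna can have rank at most $2n$ if the receiver is still to observe a lattice. Codes of this rank are said to have rate one. By the determinant criterion \cite{TSC}, such a lattice should be as dense as its minimum determinant permits. For two antennas the Alamouti code \cite{Alam} consists of multiples of unitary matrices, so its design reduces to sphere packing. For four antennas there is no such space of dimension eight, and one has to choose both a subspace of $M_4(\C)$ and a lattice in it.

We equip $M_4(\C)$ with
\[
\tau(X)=\tfrac14\Tr X,\qquad \langle X,Y\rangle=\tau(XY^H),\qquad (X,Y)=\re\langle X,Y\rangle,\qquad \|X\|^2=\langle X,X\rangle .
\]
Let $L\subset M_4(\C)$ be a lattice of rank eight with fundamental volume $m(L)$. Its {\it minimum determinant} and {\it normalized minimum determinant} are
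\[
\delta_L=\inf_{0\ne X\in L}\det(XX^H),\qquad \Delta(L)=\delta_L/m(L).
\]
The second quantity is invariant under scaling. It is the density of $L$ after scaling to $\delta_L=1$.

Hollanti, Lahtonen and Lu \cite{HLL} constructed a nested sequence of lattices $L_2\supset L_4\supset L_5\supset L_6$ in the Hamiltonian quaternions over $\Q(\sqrt2)$. The last one is a copy of $E_8$ with minimal squared norm $4$, volume $16$ and minimum determinant $64$. They proved it optimal within that algebra, in the sense that it is an ideal of a maximal order. Here we compare it with all lattices of the same shape.

\begin{definition}
A {\it diamond lattice} is a lattice in $M_4(\C)$ isometric to $L_6$. A lattice of rank eight is {\it balanced} if a real orthonormal basis $A_1,\dots,A_8$ of its span satisfies
\[
P:=\sum_jA_jA_j^H=8I,\qquad Q:=\sum_jA_j^HA_j=8I .
\]
\end{definition}

The matrices $P,Q$ do not depend on the basis. Balance says that the signal is white in space and in time, and is a form of the uniform energy requirement of \cite{ORBV}. The lattices $L_2,L_4,L_5,L_6$ are balanced, because their span has an orthonormal basis of unitary matrices. An unbalanced lattice can always be made denser (Remark~\ref{bal}).

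Our results are the following.
\begin{itemize}
\item Every balanced diamond lattice has $\delta_L\le4096/25$, and equality characterizes the icosian lattice (Theorem~\ref{main}). The same holds for every diamond lattice whose $2\times2$ blocks are Alamouti matrices. Every diamond lattice whatsoever has $\delta_L<185.5$.
\item The icosian lattice is a local maximum of $\Delta$ among all lattices of rank eight, with both the shape and the subspace free to vary (Theorem~\ref{local}).
\item The least sensitivity, in the sense of \cite{HLL}, of a rate-one lattice for $n\ge3$ antennas is $2n-4$ for even $n$ and $2n-2$ for odd $n$ (Proposition~\ref{sens}).
\end{itemize}
We do not prove that the icosian lattice is the global maximum of $\Delta$ over all shapes.

The extremal lattice itself is not new. The description of $E_8$ by icosians is classical \cite[Ch.~8]{CS}. Liu and Calderbank \cite{LC} used it in a rate-two code, a punctured version of which is discussed in \cite{HLL}. Rate-one codes from quaternion orders over totally real fields were studied by Vehkalahti \cite{V}. The splitting of $E_8$ into two 4-planes that occurs below was recently used for a different packing problem by Gargava \cite{G}.

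Our contribution is the converse. The earlier upper bounds known to us either concern orders and rest on discriminants, as in \cite{V,VHO}, or compare the determinant with the Euclidean norm, as in \cite{LV}. For diamond lattices the latter method gives $\delta_L\le256$. The diversity-multiplexing tradeoff of the codes of \cite{HLL} has been settled in \cite{VHLL,SR}, and we do not discuss it.

Our method is to average over minimal vectors that form a spherical design. It goes back to Venkov's treatment of the Hermite invariant \cite{Ve}. Fourth moments of linear space-time designs have been bounded before for other purposes, see e.g. \cite{CP}. The sharp constant requires a sixth moment estimate as well.

Section~\ref{constr} describes the icosian lattice. Section~\ref{moments} contains the moment estimates, and Section~\ref{opt} the two optimality theorems. Sensitivity is treated in Section~\ref{collapse}, and the lattices are compared in Section~\ref{energy}.

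\section{Quaternions and the icosian lattice}\label{constr}

We identify the Hamiltonian quaternions $\HH$ with the Alamouti matrices $\left(\begin{smallmatrix}z&-\bar w\\ w&\bar z\end{smallmatrix}\right)$. On $M_2(\C)=\HH\oplus i\HH$ we use $B\cdot C=\frac12\re\Tr(BC^H)$ and $|B|^2=B\cdot B$. Put
\[
V_0=\{\diag(a,b)\mid a,b\in\HH\},\qquad S=\diag(I_2,-I_2).
\]
For $X=\diag(a,b)\in V_0$ we have $\|X\|^2=(|a|^2+|b|^2)/2$ and $\det X=|a|^2|b|^2$. The span of the lattices of \cite{HLL} is unitarily equivalent to $V_0$ \cite[Sec.~IV-B]{HLL}.

Let $\varphi=(1+\sqrt5)/2$ and $u_\pm=1\pm1/\sqrt5$, so that $u_+/u_-=\varphi^2$. For a number or a quaternion $g$ over $\Q(\sqrt5)$, write $g'$ for its image under $\sqrt5\mapsto-\sqrt5$. The {\it binary icosahedral group} $\Gamma$ consists of the 120 quaternions whose coordinates are even permutations of
\[
(\pm1,0,0,0),\qquad \tfrac12(\pm1,\pm1,\pm1,\pm1),\qquad \tfrac12(0,\pm1,\pm\varphi',\pm\varphi).
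\]
Its $\Z$-span is the {\it icosian ring} $\mathcal I$. If $|g|^2=x+y\sqrt5$ with $x,y\in\Q$, then the quadratic form $g\mapsto x+y$ makes $\mathcal I$ a copy of $E_8$ with minimum $1$. The minimal vectors are $\Gamma\cup\varphi^{-1}\Gamma$ \cite[Ch.~8, \S2.1]{CS}.

\begin{proposition}\label{ico}
The lattice
\[
L_7=\left\{2\diag\left(\sqrt{u_+}\,g,\ \sqrt{u_-}\,g'\right)\ \middle|\ g\in\mathcal I\right\}
\]
is a balanced diamond lattice with minimum determinant $4096/25$. Thus $\Delta(L_7)=256/25$.
\end{proposition}
\begin{IEEEproof}
The matrix belonging to $g$ has squared norm $2(u_+|g|^2+u_-|g'|^2)=4(x+y)$. Its determinant is $\frac{64}5|g|^2|g'|^2$. For $g\neq0$ the number $|g|^2|g'|^2$ is the norm of a totally positive algebraic integer. It is therefore at least $1$, with equality for $g=1$. Finally, $V_0$ has an orthonormal basis of unitary matrices $\diag(e,\pm e)$, where $e$ runs over the standard basis of $\HH$.
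\end{IEEEproof}

\begin{definition}
A lattice is of {\it icosian type} if it arises from $L_7$ by transposing none, one or both of the diagonal blocks and then multiplying on the left and on the right by fixed unitary matrices.
\end{definition}

These operations preserve norms, absolute values of determinants, and balance. Every orthogonal map of $\HH$ has the form $a\mapsto e_1ae_2$ or $a\mapsto e_1a^Te_2$ with unit quaternions $e_1,e_2$. Hence applying orthogonal maps to the two blocks of $L_7$ gives a lattice of icosian type.

\begin{remark}\label{bal}
Suppose that $P_0=P-8I\ne0$. Since $\Tr P_0=0$, the lattice $e^{-tP_0}L$ has the same determinants as $L$. The derivative of $\log m(e^{-tP_0}L)$ at $t=0$ is $-\sum_j(P_0A_j,A_j)=-\|P_0\|^2<0$. The same argument applies to $Q$. So if $\Delta$ has a positive local maximum at $L$, then $L$ is balanced.
\end{remark}

\section{Moments of a diamond lattice}\label{moments}

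For a matrix $X$ with $\|X\|=1$ we write
\[
W=XX^H,\qquad p_2=\tau\big((W-I)^2\big),\qquad p_3=\tau\big((W-I)^3\big).
\]
We shall see that $p_2$ is at least $1/5$ on average. A large determinant is then possible only if $p_3$ is large, and we shall bound the average of $p_3$ from above.

\subsection{A single matrix}

\begin{lemma}\label{point}
Let $X$ be invertible with $\|X\|=1$, and let $h(s)=(1-s)^3(1+3s)$.

(a) We have $p_2<3$ and $\det W\le h(\sqrt{p_2/3})$.

(b) If $\det W\ge16/25$, then $p_2<17/60$ and
\begin{equation}\label{skew}
p_3\ge2\left(p_2-\tfrac15\right).
\end{equation}
Equality in (\ref{skew}) forces the eigenvalues of $W$ to be $u_+,u_+,u_-,u_-$.
\end{lemma}
\begin{IEEEproof}
The characteristic polynomial of $W-I$ is $\chi(z)=z^4-2p_2z^2-\frac43p_3z+d$. Its roots are real and exceed $-1$, and $\det W=\chi(-1)$. Let $-a$ be the least root of $\chi'$. Then $0\le a<1$, $\chi(-a)\le0$ and $\chi''(-a)\ge0$. The last inequality and the equation $\chi'(-a)=0$ read
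\[
a^2\ge p_2/3,\qquad p_3=3a(p_2-a^2).
\]
From $\chi(z)-\chi(-a)=(z+a)^2(z^2-2az+3a^2-2p_2)$ we obtain
\begin{equation}\label{crit}
\det W\le(1-a)^2(1+2a+3a^2-2p_2)=(1-a^2)^2-2(1-a)^2(p_2-a^2).
\end{equation}
The derivative of the right side with respect to $a$ is $4(1-a)(p_2-3a^2)$. We may therefore replace $a$ by $\sqrt{p_2/3}$, which gives (a).

Now let $\det W\ge16/25$. The function $h$ decreases on $[0,1]$, and $h(\sqrt{17/180})<h(0.307)<0.64$. Hence $p_2<17/60$.

Suppose that $p_3>0$, so that $p_2>a^2$. By (\ref{crit}),
\[
2(1-a)^2(p_2-a^2)\le\left(\tfrac15-a^2\right)\left(\tfrac95-a^2\right).
\]
In particular $a^2<1/5$. Since $a<1/2$,
\[
4(1-a)^2-(2-3a)\left(\tfrac95-a^2\right)=\tfrac25-\tfrac{13}5a+6a^2-3a^3\ge\tfrac25-\tfrac{13}5a+\tfrac92a^2>0 .
\]
It follows that $p_3-2(p_2-\frac15)=2(\frac15-a^2)-(2-3a)(p_2-a^2)>0$.

Suppose that $p_3\le0$. The arithmetic-geometric mean inequality gives $d\le p_2^2$, so $\frac{16}{25}\le(1-p_2)^2+\frac43p_3$. Hence $p_2\le1/5$ and
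\[
p_3\ge-\tfrac34\left(\tfrac15-p_2\right)\left(\tfrac95-p_2\right)\ge-\tfrac{27}{20}\left(\tfrac15-p_2\right).
\]
This implies (\ref{skew}). Equality requires $p_2=1/5$, $p_3=0$ and $d=1/25$, that is, $\chi(z)=(z^2-\frac15)^2$.
\end{IEEEproof}

\subsection{Averages over the minimal vectors}

Let $L$ be a diamond lattice, $V$ its real span, and $A_1,\dots,A_8$ a real orthonormal basis of $V$. We call the 240 unit vectors of $\frac12L$ the {\it roots}, and write $\E$ for the average over them. The roots of $E_8$ form a spherical 7-design \cite{Ve}: on polynomials of degree at most $7$, $\E$ agrees with the average over the unit sphere of $V$. For a multilinear form $F$ of degree $2$, $4$ or $6$, the average of $F(X,\dots,X)$ is thus the sum of its $1$, $3$ or $15$ complete contractions, divided by $8$, $80$ or $960$ respectively.

Write $\langle A_j,A_k\rangle=\delta_{jk}+i\Omega_{jk}$. The matrix $\Omega$ is real and skew-symmetric. Let $\lambda$ be its operator norm and $\sigma=\sum\Omega_{jk}^2$, so that $\sigma\ge2\lambda^2$. Define conjugate-linear maps on $M_4(\C)$ by
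\[
\Phi(B)=\sum_jA_jB^HA_j,\qquad \Theta(B)=\sum_j\langle A_j,B\rangle A_j,\qquad \Psi=\Phi+4\Theta,
\]
and put
\[
\omega=\sum_k\langle\Phi(A_k),A_k\rangle\in\R,\qquad N=\sum_k\|\Phi(A_k)\|^2,\qquad \eta=\tfrac1{64}\|\Psi\|_{HS}^2 .
\]
Here $\|\Psi\|^2_{HS}=\sum\|\Psi(e)\|^2$, where $e$ runs over a complex orthonormal basis of $M_4(\C)$.

\begin{lemma}\label{contr}
We have $\omega=-32+8\eta+4\sigma$ and $N\le128+64\lambda\eta-16\sigma$.
\end{lemma}
\begin{IEEEproof}
Let $t_{abcd}=\sum_j(A_j)_{ab}(A_j)_{cd}$. Then
\[
\Phi(B)_{ad}=\sum_{b,c}t_{abcd}\overline{B_{cb}},\qquad 4\Theta(B)_{ad}=\sum_{b,c}t_{adcb}\overline{B_{cb}} .
\]
The two maps have the same coefficients in a different order, so $\|\Psi-4\Theta\|_{HS}=\|4\Theta\|_{HS}$. Therefore
\[
64\eta=8\re\langle\Psi,\Theta\rangle_{HS}=8\sum_k(\Psi(A_k),A_k)=8\Big(\omega+4\sum_{j,k}\langle A_j,A_k\rangle^2\Big)=8(\omega+32-4\sigma).
\]
This is the first claim. For the second, start from
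\[
\Phi(A_k)+4A_k=\Psi(A_k)-4i\sum_j\Omega_{jk}A_j
\]
and sum the squared norms over $k$. The cross term on the right vanishes, because $\langle\Psi(A_k),A_j\rangle$ is symmetric in $j,k$. The Gram matrix $I+i\Omega$ has norm $1+\lambda$, so $\sum_k\|\Psi(A_k)\|^2\le64(1+\lambda)\eta$. Hence
\[
N+8\omega+128\le64(1+\lambda)\eta+16\sigma ,
\]
and it remains to substitute the value of $\omega$.
\end{IEEEproof}

\begin{proposition}\label{second}
Every diamond lattice satisfies
\[
80\left(\E p_2-\tfrac15\right)=\|P-8I\|^2+\|Q-8I\|^2+8\eta+4\sigma .
\]
\end{proposition}
\begin{IEEEproof}
The three contractions of $\tau(XX^HXX^H)=1+p_2$ are $\tau(P^2)$, $\tau(Q^2)$ and $\omega$. Use $\tau(P)=\tau(Q)=8$ and Lemma~\ref{contr}.
\end{IEEEproof}

\begin{proposition}\label{third}
For every balanced diamond lattice there is a number $\mu\ge0$ with
\[
960\,\E p_3\le160\eta+48\sigma+128\lambda\eta-\mu ,
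\]
and such that $\mu=0$ only if
\begin{equation}\label{inter}
XX^HA=AX^HX\quad\text{for all }X,A\in V.
\end{equation}
\end{proposition}
\begin{IEEEproof}
Let $w_{jkl}=A_jA_k^HA_l$. Summing over all indices and using $P=Q=8I$, we find
\[
\sum\|w_{jkl}\|^2=512,\qquad \sum(w_{jkl},w_{kjl})=\sum(w_{jkl},w_{jlk})=8\omega .
\]
Moreover
\[
\sum\langle w_{jkl},w_{klj}\rangle=\sum\tau\big((A_k^HA_jA_k^H)(A_lA_j^HA_l)\big)=N,
\]
and the other cyclic permutation gives the same value. Put $\kappa=\sum(w_{jkl},w_{lkj})$. These are six of the contractions of $\tau(W^3)=\|XX^HX\|^2$. The other nine add up to
\[
\sum_k\Big\|\sum_j(w_{jjk}+w_{kjj}+w_{jkj})\Big\|^2=\sum_k\|16A_k+\Phi(A_k)\|^2=2048+32\omega+N .
\]
Thus $960\,\E\tau(W^3)=2560+48\omega+3N+\kappa$. We eliminate $\kappa$ by means of the sum of squares
\[
\mu:=\tfrac14\sum\|w_{jkl}+w_{kjl}-w_{ljk}-w_{lkj}\|^2=512+8\omega-N-\kappa .
\]
Its vanishing is the polarized form of (\ref{inter}). By Lemma~\ref{contr},
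\[
960\,\E\tau(W^3)=3072+56\omega+2N-\mu\le1536+448\eta+192\sigma+128\lambda\eta-\mu .
\]
Finally $p_3=\tau(W^3)-(1+3p_2)$, and Proposition~\ref{second} gives $960\,\E(1+3p_2)=1536+288\eta+144\sigma$.
\end{IEEEproof}

\section{Optimality of the icosian lattice}\label{opt}

\subsection{Diamond lattices}

Let $M_2(\HH)\subset M_4(\C)$ be the set of matrices whose four $2\times2$ blocks lie in $\HH$.

\begin{thm}\label{main}
Let $L$ be a diamond lattice.

(a) Some minimal vector $X$ of $L$ has $\det(XX^H)<185.5$.

(b) Suppose that $L$ is balanced, or that $L\subset M_2(\HH)$. Then either $L$ is of icosian type, or some minimal vector has $\det(XX^H)<4096/25$. In particular
\[
\delta_L\le\frac{4096}{25},
\]
with equality if and only if $L$ is of icosian type.
\end{thm}
\begin{IEEEproof}
A minimal vector is twice a root, which multiplies $\det(XX^H)$ by $256$. By Proposition~\ref{second} some root has $p_2\ge1/5$. So (a) follows from Lemma~\ref{point}(a) and $256\,h(1/\sqrt{15})<185.5$.

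For (b), assume that every root has $\det W\ge16/25$. If $L\subset M_2(\HH)$, the eigenvalues of $W$ come in equal pairs $1\pm\sqrt{p_2}$. Then every root has $p_2\le1/5$, and Proposition~\ref{second} shows that $L$ is balanced. So $L$ is balanced in both cases.

{\it Step 1: all the estimates are equalities.} Lemma~\ref{point}(b) and Proposition~\ref{second} give $8\eta+4\sigma<20/3$, whence $\eta+\lambda^2<5/6$. Averaging (\ref{skew}) and using Propositions~\ref{second} and~\ref{third}, we get
\begin{equation}\label{key}
0\le960\,\E\left[p_3-2\left(p_2-\tfrac15\right)\right]\le-32\left(\eta+\tfrac32\sigma-4\lambda\eta\right)-\mu .
\end{equation}
On the other hand,
\[
\eta+\tfrac32\sigma-4\lambda\eta\ge3\left(\lambda-\tfrac23\eta\right)^2+\eta\left(1-\tfrac43\eta\right).
\]
The right side is positive for $0<\eta<3/4$. For $3/4\le\eta<5/6$ we have $\lambda<1/\sqrt{12}<0.29$, so it exceeds $3(0.21)^2-5/54>0$. Thus (\ref{key}) forces $\eta=0$, and then $\sigma=\mu=0$. It also forces equality in (\ref{skew}) at every root. Hence $W$ has the eigenvalues $u_+,u_+,u_-,u_-$ at every root.

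{\it Step 2: the span is $V_0$.} After multiplying $L$ by unitary matrices, we may assume that one root has $XX^H=X^HX=I+S/\sqrt5$. By (\ref{inter}), every $A\in V$ commutes with $S$, so it is block diagonal. Since $\Omega=0$, the $A_j$ form a complex orthonormal basis of $M_2(\C)\oplus M_2(\C)$. On this space $\Theta$ is the conjugation with fixed set $V$. Since $\Psi=0$, we have $\Theta=-\Phi/4$, and $\Phi$ maps each of the two summands to itself. Hence $V=V_1\oplus V_2$, where $V_1,V_2$ have real dimension four and each spans its block over $\C$.

Let $X\in V_1$. By linearity (\ref{inter}) holds for all $A\in M_2(\C)$, so $XX^H$ is scalar. After another unitary multiplication we have $I_2\in V_1$. If $X\in V_1$ is orthogonal to $I_2$, then $\Tr X=0$ because $\Omega=0$. Also $X+X^H$ is scalar, because $(I_2+X)(I_2+X)^H$ is. So $X$ is traceless and skew-Hermitian, and $V_1=\HH$. We treat $V_2$ in the same way and obtain $V=V_0$.

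{\it Step 3: the lattice is icosian.} Every root $r=\diag(a,b)$ now has $\{|a|^2,|b|^2\}=\{u_+,u_-\}$. Let $R$ be the set of roots with $|a|^2=u_+$. Since $\E|a|^2=1$, it has 120 elements.

The lattice $\Lambda=\frac12L$ is unimodular for the form $[x,y]=2(x,y)$. Each root has $[r,r]=2$ and $[r,\sqrt5Sr]=\pm2$. If $r,s$ are roots with $[r,s]=-1$, then $r+s$ is a root, and expanding $[r+s,\sqrt5S(r+s)]$ shows that $[\sqrt5Sr,s]$ is an odd integer. Put $\theta=(I+\sqrt5S)/2$. Then $[\theta r,s]\in\Z$. For fixed $r$ these roots $s$ generate $\Lambda$, so $\theta\Lambda\subset\Lambda$. Thus $\Lambda$ is a $\Z[\varphi]$-module, where $\varphi$ acts as $\theta$, that is, as $\varphi$ on the first block and as $\varphi'$ on the second.

For $x=\diag(a,b)$ and $y=\diag(c,d)$ in $\Lambda$ we have
\begin{equation}\label{gram}
k(x,y):=\frac{2\,a\cdot c}{u_+}=\frac{[\theta x,y]-\varphi'[x,y]}{\varphi}\in\Z[\varphi],\qquad k(x,y)'=\frac{2\,b\cdot d}{u_-}.
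\end{equation}
In particular, projection to the first block is injective on $\Lambda$. For $r\in R$ the map $x\mapsto x-k(x,r)r$ preserves $\Lambda$. By (\ref{gram}) it is an orthogonal reflection on each block, so it preserves $R$.

The first blocks of $R$, divided by $\sqrt{u_+}$, therefore form a root system of 120 unit vectors in $\R^4$ with inner products in $\Q(\sqrt5)$. A dihedral component $I_2(m)$ needs $\cos(\pi/m)\in\Q(\sqrt5)$, so $m\le5$. The classification of finite reflection groups now leaves only $H_4$, whose root system is isometric to $\Gamma$ \cite[Ch.~2]{H}.

After an orthogonal map of the first block, the first blocks of $R$ are $\sqrt{u_+}\,g$ with $g\in\Gamma$. By (\ref{gram}), the corresponding second blocks have the same Gram matrix as the quaternions $\sqrt{u_-}\,g'$. An orthogonal map of the second block makes them equal to these. Then $L\supset L_7$, and the two lattices have the same volume. So $L=L_7$.

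The converse is Proposition~\ref{ico}.
\end{IEEEproof}

\subsection{Lattices of arbitrary shape}

We call two lattices close if they have bases that are close. The quantity $\Delta$ is unchanged by scaling and by unitary multiplications. For lattices in $V_0$ it is also unchanged by multiplication with $e^{tS}$. The next theorem says that every other small deformation of $L_7$ decreases $\Delta$.

\begin{thm}\label{local}
Let $L\subset V_0$ arise from $L_7$ by orthogonal maps of the two blocks. Every lattice $\tilde L\subset M_4(\C)$ of rank eight that is sufficiently close to $L$ has $\Delta(\tilde L)\le256/25$. Equality holds only if $\tilde L=c\,U_1e^{tS}LU_2$ with $c>0$, $t\in\R$ and $U_1,U_2$ unitary.
\end{thm}
\begin{IEEEproof}
{\it Step 1: coordinates.} Give the real linear maps $V_0\to M_4(\C)$ the Hilbert--Schmidt norm. Let $\mathcal T$ be the subspace of maps
\[
x\mapsto K_1x+xK_2+cx+tSx,\qquad K_1,K_2\text{ skew-Hermitian},\quad c,t\in\R .
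\]
It is the sum of a subspace with values in $V_0$ and a subspace with values in $V_0^\perp$. The former consists of the maps that act on each block $\HH$ as a real scalar plus a skew-symmetric operator. By the implicit function theorem, every map close to the inclusion has the form
\[
x\mapsto c\,U_1e^{tS/2}\big(x+\varepsilon(x)\big)e^{tS/2}U_2
\]
with $t$ and $\varepsilon\in\mathcal T^\perp$ small. We may take $c=1$ and $U_1=U_2=I$. Assume that the image $\tilde L$ of $L$ has $\Delta(\tilde L)\ge256/25$. We must show that $\varepsilon=0$.

Write $\varepsilon=\xi+\nu$, where $\xi$ takes values in $V_0$ and $\nu$ in $V_0^\perp$. Both lie in $\mathcal T^\perp$. In particular $\xi$ has trace zero as an operator on $V_0$. For $x=\diag(a,b)$ write
\[
\xi(x)=\begin{pmatrix}a_1&0\\0&b_1\end{pmatrix},\qquad \nu(x)=\begin{pmatrix}ia_2&B\\C&ib_2\end{pmatrix},\qquad a_1,b_1,a_2,b_2\in\HH .
\]
The map $X\mapsto e^{tS/2}Xe^{tS/2}$ preserves determinants, the spaces $V_0$ and $V_0^\perp$, and volume in $V_0$. Expanding the Gram determinant, we get, as $(t,\varepsilon)\to0$,
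\[
\log\frac{m(\tilde L)}{m(L)}=\left(\tfrac12+o(1)\right)\|\nu\|^2+O(\|\xi\|^2).
\]
At a root $x$,
\[
\log\left|\det\big(I+x^{-1}\varepsilon(x)\big)\right|=\ell(x)+q(x)+O\big(\|\xi\|\|\varepsilon\|+\|\varepsilon\|^3\big),
\]
where
\begin{align*}
\ell(x)&=2\,a\cdot a_1/|a|^2+2\,b\cdot b_1/|b|^2,\\
q(x)&=\tfrac12\Tr\big((a^{-1}a_2)^2\big)+\tfrac12\Tr\big((b^{-1}b_2)^2\big)-\re\Tr(a^{-1}Bb^{-1}C).
\end{align*}
All minimal vectors of $L$ attain $\delta_L$. Our assumption therefore gives, at every root,
\begin{equation}\label{exp}
\ell(x)+q(x)\ge\tfrac14\|\nu\|^2-O(\|\xi\|\|\varepsilon\|)-o(\|\varepsilon\|^2).
\end{equation}

{\it Step 2: a model for the averages.} Choose $(|a|^2,|b|^2)$ to be $(u_+,u_-)$ or $(u_-,u_+)$ with equal probability. Independently, choose the directions of $a$ and $b$ uniformly and independently of each other. This distribution and the uniform distribution on the unit sphere of $V_0$ are both invariant under $O(4)\times O(4)$. Under both, the first three moments of $|a|^2-1$ are $0,\frac15,0$. So they agree with each other, and with $\E$, on polynomials of degree at most six.

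Each term of $\ell$ and $q$ is a polynomial of degree at most four times a function of $|a|^2$. On the two values $u_\pm$ that function is affine. Hence $\E\ell$ and $\E q$ may be computed in the model. In particular $\E\ell$ is half the trace of $\xi$, so $\E\ell=0$.

{\it Step 3: if $\ell$ vanishes at all roots, then $\xi=0$.} This claim is invariant under orthogonal maps of the blocks, so let $L=L_7$. Write $a_1=M_1a+N_1b$ and $b_1=N_2a+M_2b$ with real linear operators on $\HH$. The roots are $\diag(\sqrt{u_+}g,\sqrt{u_-}g')$ and $\diag(\sqrt{u_-}g,-\sqrt{u_+}g')$ for $g\in\Gamma$. The vanishing of $\ell$ means that for all $g\in\Gamma$,
\begin{align*}
g\cdot M_1g+g'\cdot M_2g'+g\cdot(\varphi^{-1}N_1+\varphi N_2^T)g'&=0,\\
g\cdot M_1g+g'\cdot M_2g'-g\cdot(\varphi N_1+\varphi^{-1}N_2^T)g'&=0 .
\end{align*}
The traceless quadratic forms in $g$, those in $g'$, and the bilinear forms in $(g,g')$ are the matrix coefficients of three inequivalent absolutely irreducible representations of $\Gamma/\{\pm1\}\cong A_5$, of dimensions $3$, $3$ and $4$. By Schur orthogonality, these $9+9+16$ functions and the constant function are linearly independent on $\Gamma$. Hence $N_1=N_2=0$, and the symmetric parts of $M_1,M_2$ are scalar. So $\xi\in\mathcal T\cap\mathcal T^\perp=\{0\}$.

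{\it Step 4: if $\nu\ne0$, then $\E q<\frac14\|\nu\|^2$.} We work in the model. There $\E|a|^2=\E|b|^2=1$ and
\[
\tfrac14\|\nu\|^2=\E\left(|a_2|^2+|b_2|^2+|B|^2+|C|^2\right).
\]
Write $a_2=Fa+Gb$ with real linear $F,G$. The mixed term in $\Tr((a^{-1}a_2)^2)$ is odd in $b$ and has mean zero. A quaternion $z$ satisfies $\frac12\Tr z^2\le|z|^2$, with equality only for real $z$. If its direction is uniform, $\frac12\Tr z^2$ has mean $-\frac12|z|^2$. Apply the first fact to $a^{-1}Fa$, and the second to $a^{-1}Gb$ with $b$ fixed. This gives
\[
\E\,\tfrac12\Tr\big((a^{-1}a_2)^2\big)\le\E|Fa|^2\le\E|a_2|^2,
\]
with equality throughout only if $G=0$ and $F$ is a real scalar. The term with $b_2$ is handled in the same way.

Next write $B=B_1(a)+B_2(b)$ and $C=C_1(a)+C_2(b)$. Terms that are odd in $a$ or in $b$ have mean zero, so
\[
\E\Tr(a^{-1}Bb^{-1}C)=\Tr(J_1J_2)+\Tr(J_3J_4),
\]
where
\[
J_1=\E\,a^{-1}B_1(a),\quad J_2=\E\,b^{-1}C_2(b),\quad J_3=\E\,B_2(b)b^{-1},\quad J_4=\E\,C_1(a)a^{-1}.
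\]
We have
\[
-\re\Tr(J_1J_2)\le|J_1|^2+|J_2|^2\le\E|B_1|^2+\E|C_2|^2 .
\]
Equality throughout requires $J_2=-J_1^H$, $B_1(a)=aJ_1$ and $C_2(b)=bJ_2$. This part of $\nu$ is then right multiplication by a skew-Hermitian matrix. The pair $J_3,J_4$ leads in the same way to a left multiplication. Adding the four estimates gives $\E q\le\frac14\|\nu\|^2$, with equality only if $\nu\in\mathcal T$, that is, $\nu=0$.

{\it Step 5: conclusion.} By (\ref{exp}), $\ell\ge-O(\|\varepsilon\|^2)$ at each of the 240 roots. Since $\E\ell=0$, we get $\ell=O(\|\varepsilon\|^2)$ at each root. Step 3 now gives $\|\xi\|=O(\|\varepsilon\|^2)$, and hence $\|\xi\|=O(\|\nu\|^2)$. Averaging (\ref{exp}) yields $\E q\ge(\frac14-o(1))\|\nu\|^2$. By Step 4, the quadratic form $\frac14\|\nu\|^2-\E q$ is positive definite. So for small $(t,\varepsilon)$ we must have $\nu=0$, and then $\xi=0$.
\end{IEEEproof}

\begin{remark}
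The strict inequality in Theorem~\ref{main}(b) concerns a single lattice vector, so it survives small deformations. The two theorems thus give $\Delta\le256/25$ on an open set of rank-eight lattices that contains all balanced diamond lattices.
\end{remark}

\section{Collapsing lattices}\label{collapse}

Let $L\subset M_n(\C)$ have rank $2n$ and real span $V$. Following \cite{HLL}, we say that $L$ {\it collapses} at a channel vector $\mathbf h\in\C^n$ if $\mathbf hV$ has real dimension less than $2n$. The {\it sensitivity} $s(L)$ is the real dimension of the algebraic set of all such $\mathbf h$. This agrees with the definition in \cite{HLL}, where the set is a finite union of subspaces. The experiments reported there link low sensitivity to low decoding complexity.

The lattice $L_7$ collapses exactly when one half of $\mathbf h$ vanishes. So $s(L_7)=4$, as for the quaternionic lattices of \cite{HLL}. The classical method of characteristic classes for nonsingular bilinear maps \cite{MS} shows that this cannot be lowered.

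\begin{proposition}\label{sens}
Let $n\ge3$. The least sensitivity of a lattice of rank $2n$ in $M_n(\C)$ is $2n-4$ for even $n$ and $2n-2$ for odd $n$. It is attained by lattices with positive minimum determinant.
\end{proposition}
\begin{IEEEproof}
The collapsing set is stable under complex scalars. Its image $Z$ in $\C P^{n-1}$ is therefore a finite union of manifolds of real dimension at most $s(L)-2$. Let $\mathcal O(1)$ be the dual of the tautological line bundle. Outside $Z$, the map $X\mapsto(\mathbf h\mapsto\mathbf hX)$ is an isomorphism of real vector bundles from the trivial bundle with fibre $V$ onto $\mathcal O(1)^{\oplus n}$.

If $s(L)<2n-4$, then by Sard's theorem some unitary translate of $\C P^2$ misses $Z$. But the first Pontryagin class of $\mathcal O(1)^{\oplus n}$ is $n$ times a generator of $H^4(\C P^2;\Z)$, so the bundle is not trivial there. If $s(L)<2n-2$, some translate of $\C P^1$ misses $Z$. The second Stiefel--Whitney class on it is $n$ modulo $2$, so $n$ is even. This proves the lower bounds.

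For even $n$, take the quaternions whose coordinates are integers of a totally real field of degree $n/2$, and place their $n/2$ conjugates along the block diagonal. The span is $\HH^{n/2}$, and the sensitivity is $2n-4$. For odd $n$, embed the integers of a totally complex field of degree $2n$ diagonally. The span is $\C^n$, and the sensitivity is $2n-2$. In both cases $\det(XX^H)$ is a positive integer for every nonzero lattice point.
\end{IEEEproof}

\section{Energy considerations}\label{energy}

The following table adds $L_7$ to the sequence of \cite{HLL}.
\[
\begin{array}{c|ccccc}
L&L_2&L_4&L_5&L_6&L_7\\\hline
\text{shape}&\Z^8&D_8&D_4\perp D_4&E_8&E_8\\
m(L)&1&2&4&16&16\\
\delta_L&1&4&16&64&163.84\\
\Delta(L)&1&2&4&4&10.24
\end{array}
\]
Since $L_6$ and $L_7$ are isometric, every finite code in $L_6$ has a counterpart in $L_7$ with the same size and energy. Scaling the two lattices to equal minimum determinant then saves $\frac{10}4\log_{10}2.56\approx1.02$ dB. This compares determinants only; we have not simulated error rates.

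The shapes in the table lie between $2\Z^8$ and $\Z^8$, so they correspond to binary linear codes of length eight. No other binary code does better.

\begin{proposition}
Let $L\subset M_4(\C)$ be a balanced lattice isometric to a lattice between $2\Z^8$ and $\Z^8$. Then $\Delta(L)\le256/25$, with equality exactly for the lattices of icosian type.
\end{proposition}
\begin{IEEEproof}
Let the binary code have dimension $k$ and minimum distance $d$. From $\det(XX^H)\le\|X\|^8$ we get $\Delta(L)\le\min(4,d)^4/2^{8-k}$. Now $d\ge2$ implies $k\le7$, and $d\ge3$ implies $k\le4$. So the bound is at most $8$ unless $k=d=4$. In that case the code is the extended Hamming code, $L$ is a diamond lattice, and Theorem~\ref{main} applies.
\end{IEEEproof}

\section{Conclusions and suggestions for further research}

For balanced lattices with the shape of $L_6$, the minimum determinant $64$ can be raised to $4096/25$ and no further. The extremal condition alone forces the Alamouti blocks, the field $\Q(\sqrt5)$ and the icosian order. The resulting lattice is locally densest among all rank-eight lattices and has the least possible sensitivity.

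We conjecture that $\Delta(L)\le256/25$ for every lattice of rank eight in $M_4(\C)$. By Remark~\ref{bal} and Theorem~\ref{main}, this is true if the maximum of $\Delta$ is attained by a lattice of diamond shape. For unbalanced diamond lattices, Theorem~\ref{main}(a) leaves a gap of less than $0.14$ dB. For arbitrary shapes, Hermite's constant $\gamma_8=2$ gives $\Delta\le16$, which leaves less than $0.49$ dB. Our proof uses the design property of the minimal vectors, and a substitute for it would be needed for shapes far from $E_8$.

\end{document}
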